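\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}
\newenvironment{proof}{\par\noindent{\bfseries Proof:} }{\hfill$\square$\par\vspace{3mm}}

\newcommand{\Max}{\mathit{Max}}
\newcommand{\vars}{\mathit{vars}}
\newcommand{\pars}{\mathit{pars}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\Thr}{\mathit{Th}}
\newcommand{\has}{\mathrel{{:}{\leq}}}
\newcommand{\exact}{\mathrel{{:}{!}}}

\title{Subject Reduction for Typed Logic Programs with Subtyping:\\
Dropping Linearity, and an Exact Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study logic programs with parametric polymorphism and subtyping that are
executed without type information. Smaus, Fages and Deransart showed that
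\emph{nicely typed} programs have \emph{subject reduction}: their derivations
contain only well-typed queries. That result requires linear terms, principal
typings, and a unification that consists of two matchings. We prove subject
reduction for a larger class, the \emph{safely typed} programs. No term needs
to be linear, principal typings need not exist, and there may be argument
positions in which unification is unrestricted. The theorem also contains the
classical result for systems without subtyping. For input/output clauses over
monomorphic predicates in which each variable has a producer, we prove the
converse: up to the order of its body, a clause preserves well-typedness in all
nicely typed contexts if and only if it is safely typed. Deciding this is
coNP-complete.
\end{abstract}

\section{Introduction}\label{intro-sec}

A prescriptive type system declares certain atoms illegal, and a compiler
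rejects the programs that contain them. Such a check is most useful if illegal
atoms cannot appear later, during execution. This is the \emph{subject
reduction} property. It allows an implementation to discard the types after
compilation.

With parametric polymorphism alone, logic programs have this
property~\cite{HT92,MO84}. With subtyping they lose it, because a variable may
stand in a position whose type is bigger than its own and be bound there.

\begin{example}\label{half-ex}
Let $\mathtt{Int}\leq\mathtt{Real}$, and let $\mathtt{Half}$ and
$\mathtt{Succ}$ have the declared types $(\mathtt{Int},\mathtt{Real})$ and
$(\mathtt{Int},\mathtt{Int})$. The query $\mathtt{Half(3,x),\ Succ(x,y)}$ is
well-typed if both variables have type $\mathtt{Int}$. The fact
$\mathtt{Half(3,1.5)}$ turns it into the ill-typed query
$\mathtt{Succ(1.5,y)}$.
\end{example}

Smaus, Fages and Deransart~\cite{SFD00} recover subject reduction by declaring
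each argument position to be input or output. Their theorem has three groups of
hypotheses. Every unification must be \emph{moded}, that is, a matching of the
inputs followed by a matching of the outputs. Clauses must be nicely moded with
input-linear heads. Finally, the terms being instantiated must carry their
\emph{principal} typings. The authors point out that input-linearity is
restrictive, and they ask whether their conditions, principality in particular,
demand too much.

\begin{example}\label{lookup-ex}
The clause $\mathtt{Lookup(k,[Pair(k,v)|l],v)}$, with the key and the table as
inputs, is not covered by~\cite{SFD00}, since $\mathtt{k}$ is repeated. Neither
is a program that uses $\mathtt{Append}$ with bindings flowing in both
directions through one argument, even if no subtyping is involved.
\end{example}

The contribution of this paper is a weaker condition, together with an account
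of how far it is necessary.
\begin{enumerate}
\item \emph{Safely typed} programs have subject reduction
(Thm.~\ref{main-thm}). There is no linearity requirement on any argument
vector. Besides inputs and outputs there are \emph{neutral} positions, where
unification is unrestricted. The theorems of~\cite{SFD00} and
of~\cite{HT92,MO84} are both special cases. A syntactic criterion
(Prop.~\ref{criterion-prop}) covers polymorphic clauses, including some that
have no principal typing.
\item Consider input/output clauses over monomorphic predicates in which each
variable has a producer. Function symbols may be polymorphic, and subtyping may
relate constructors of different arities. Such a clause can be added to every
nicely typed program without harm \emph{if and only if} it is safely typed for
some order of its body (Thm.~\ref{converse-thm}). Thus neither the remaining
mode conditions nor the type condition can be weakened.
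\item This property of a clause is coNP-complete (Thm.~\ref{conp-thm}).
\end{enumerate}
For polymorphic predicates we prove sufficiency, but not necessity.

The closest work is~\cite{SFD00}, whose use of modes goes back to Dietrich and
Hagl~\cite{DH88}. Fages and Coquery~\cite{FC01}, continuing~\cite{FP97}, use the
same subtyping relation without modes. They prove subject reduction for
execution models that either accumulate equations without substituting, or keep
type constraints at runtime. Deransart and Smaus~\cite{DS01} weaken the
condition on clause heads in a system without subtyping.

The idea of checking a clause by \emph{assuming} that earlier outputs are
correctly typed is taken from the work on directional
types~\cite{AL94,A97,BLR92,RT01}. There it yields guarantees about selected
atoms and answers, and checking discriminative directional types is
DEXPTIME-complete~\cite{CP98}. We need a different conclusion, namely a typing
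of the whole query, unbound variables included, whichever atom is selected. Our
three modes resemble the input, output and input/output capabilities of Pierce
and Sangiorgi~\cite{PS96}.

The paper is organised as follows. Section~\ref{types-sec} recalls the type
system. Section~\ref{terms-sec} analyses what the type of a term says about the
values of its variables. In Sec.~\ref{safe-sec} we define safely typed programs
and prove subject reduction. Section~\ref{necessity-sec} treats necessity and
complexity, and Sec.~\ref{discussion-sec} discusses the results.

\section{The Type System}\label{types-sec}

The type system is that of~\cite{FP97,SFD00}. For queries, resolvents and
derivations we follow~\cite{A97}. Any atom may be selected, and clauses are
renamed apart before use. An LD-derivation always selects the leftmost atom.
Notions defined for terms and types apply to vectors componentwise.

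\subsection{Type expressions}

Types are built from finitely many {\bf constructors} and from {\bf
parameters}. A type without parameters is {\bf ground}. The constructors are
partially ordered, and each $K$ has a greatest constructor $K^\top$ above it.
If $K\leq K'$ and the arities are $m$ and $m'$, an injection
$\iota_{K,K'}:\{1,\dots,m'\}\to\{1,\dots,m\}$ is given, with
$\iota_{K,K''}=\iota_{K,K'}\circ\iota_{K',K''}$. Argument positions outside its
range are {\bf forgotten} in $K'$. The {\bf subtyping order} is generated by
$u\leq u$ for parameters $u$, and by
\[
K(\tau_1,\dots,\tau_m)\leq K'(\sigma_1,\dots,\sigma_{m'})
\quad\mbox{if $K\leq K'$ and $\tau_{\iota_{K,K'}(j)}\leq\sigma_j$ for all $j$.}
\]
We use the following facts, all proved by structural induction
(see~\cite[Sec.~2.1]{SFD00}). The relation $\leq$ is a partial order and is
preserved by type substitutions. If $u\Theta\leq u\Theta'$ for all $u$, then
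$\tau\Theta\leq\tau\Theta'$. Each $\tau$ has a greatest supertype $\Max(\tau)$,
obtained by raising every constructor $K$ to $K^\top$, and $\sigma\leq\tau$
implies $\Max(\sigma)=\Max(\tau)$.

\subsection{Typed programs}

A function symbol $f$ has a declared type $\tau_1\dots\tau_n\to K(\bar u)$,
where $\bar u$ consists of distinct parameters and includes those of the
$\tau_i$. A predicate has a declared type vector, and is {\bf monomorphic} if
this vector is ground. A {\bf variable typing} $U$ maps variables to types. The
judgement $U\vdash t\has\sigma$, read ``$t$ has type $\sigma$'', is given by two
rules.
\begin{description}
\item[\rm\em (Var)] $U\vdash x\has\sigma$ if $U(x)\leq\sigma$.
\item[\rm\em (Func)] $U\vdash f(t_1,\dots,t_n)\has K'(\bar\sigma)$ if
$K\leq K'$ and there is a vector $\bar\rho$ such that
$\rho_{\iota_{K,K'}(j)}=\sigma_j$ for all $j$, and
$U\vdash t_i\has\tau_i[\bar u/\bar\rho]$ for all $i$.
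\end{description}
The rules of~\cite{SFD00} ask only for $\rho_{\iota_{K,K'}(j)}\leq\sigma_j$,
which is equivalent by monotonicity. The judgement is preserved by enlarging
$\sigma$, and by applying a type substitution to $U$ and $\sigma$. We call $t$
{\bf typable at} $\sigma$ if $U\vdash t\has\sigma$ for some $U$.

A query is {\bf well-typed} if, under one variable typing, the arguments of each
atom have an instance of the declared type of its predicate. For a clause, the
head arguments must in addition have the declared type itself.

An {\bf extension} of the language adds constructors, function symbols and
predicates, subject to the above assumptions, in such a way that no new
constructor is comparable with an old one.

\subsection{Values}

For each type $\tau$ we introduce a {\bf placeholder} $c_\tau$, with the rule
that $c_\tau\has\sigma$ iff $\tau\leq\sigma$. It represents an unbound variable
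of type $\tau$, and never occurs in programs. A {\bf value} is a term built from
function symbols and placeholders. An {\bf assignment} maps variables to values.
We write $\hat U$ for the assignment $x\mapsto c_{U(x)}$.

\begin{propo}\label{value-prop}
We have $U\vdash t\has\sigma$ iff $t\hat U\has\sigma$. A value keeps its types
if an occurrence of $c_\tau$ in it is replaced with a value of type $\tau$.
\end{propo}
\begin{proof}
By induction on the term and on the value, respectively.
\end{proof}

\section{Typing Terms with Repeated Variables}\label{terms-sec}

A repeated variable receives a value that has several types at once, and these
types may have no greatest common subtype. In this section we describe such
values.

\subsection{Threads}

As is common for subtyping~\cite{KPS95}, we argue one path at a time.

\begin{defi}
A {\bf thread} is a word $K_1j_1\cdots K_mj_m\,h$ with $m\geq0$, where $j_i$ is
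an argument position of the constructor $K_i$, and $h$ is a constructor or a
parameter. Its {\bf letters} are the pairs $K_ij_i$ and the symbol $h$.

A thread consisting of a parameter $u$ {\bf fits} the type $u$. The thread $K$
fits $K'(\bar\sigma)$ if $K\leq K'$. The thread $Kj\,e$ fits $K'(\bar\sigma)$ if
$K\leq K'$, and either $j$ is forgotten in $K'$, or $j=\iota_{K,K'}(j')$ and $e$
fits $\sigma_{j'}$. There are no other cases.
\end{defi}

A thread that fits $\sigma$ fits every supertype of $\sigma$. The {\bf paths} of
a type $\tau$ are the threads leading from its root to one of its nodes. By
induction, $\tau\leq\sigma$ iff all paths of $\tau$ fit $\sigma$.

To decide whether $e$ fits $\tau\Theta$, one {\bf walks} with $e$ along $\tau$.
Either the walk succeeds or fails at a constructor of $\tau$, independently of
$\Theta$, or a suffix $e'$ of $e$ {\bf reaches} a parameter $u$. In the latter
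case, $e$ fits $\tau\Theta$ iff $e'$ fits $u\Theta$.

\begin{lemma}\label{thread-lemma}
For each value $v$ that has some type, there is a finite set $\Thr(v)$ of
threads such that $v\has\sigma$ iff all threads in $\Thr(v)$ fit $\sigma$. These
threads begin with the same symbol $h$, include the thread $h$, and fit a common
type with top symbol $h$.
\end{lemma}
\begin{proof}
By induction on $v$. For $c_\tau$, take the paths of $\tau$. Let
$v=f(v_1,\dots,v_n)$, where $f$ has type $\tau_1\dots\tau_n\to K(\bar u)$. Walk
with each thread of each $\Thr(v_i)$ along $\tau_i$, and let $E_j$ be the set of
suffixes that reach $u_j$. Since $v$ has a type, no walk fails, and each $E_j$
fits some type $\rho^0_j$. Hence $v_i\has\tau_i[\bar u/\bar\rho]$ holds for all
$i$ iff $E_j$ fits $\rho_j$ for all $j$. In Rule {\em (Func)} we can always take
$\rho^0_j$ for a forgotten position $j$. So
$\Thr(v)=\{K\}\cup\{Kj\,e\mid e\in E_j\}$ is as required, and it fits
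$K(\bar\rho^0)$.
\end{proof}

\begin{lemma}\label{realise-lemma}
Let $e,e'$ be threads without parameters that begin with $K$ and fit a common
type $K(\bar\rho^0)$. In some extension there is a ground term $g$ such that
$g\has\sigma$ iff both $e$ and $e'$ fit $\sigma$.
\end{lemma}
\begin{proof}
For each constructor $H$, add symbols $\mathtt{Nil}_H:{}\to H(\bar u)$ and
$\mathtt{In}_{H,j}:u_j\to H(\bar u)$. Put $g(H)=\mathtt{Nil}_H$ and
$g(Hj\,d)=\mathtt{In}_{H,j}(g(d))$. By induction, $g(d)$ has some type, and
$g(d)\has\sigma$ iff $d$ fits $\sigma$. Now add
$\mathtt{Both}:K(\bar u)\,K(\bar u)\to K(\bar u)$ and let
$g=\mathtt{Both}(g(e),g(e'))$. The claim follows from Rule {\em (Func)}, taking
$\rho^0_j$ for each forgotten position $j$.
\end{proof}

The {\bf image} of a letter $Kj$ is $(K^\top,j')$ if
$j=\iota_{K,K^\top}(j')$, and $(K^\top,\circ)$ if $j$ is forgotten in $K^\top$.
A final letter $K$ or $u$ has the image $(K^\top,\circ)$ or $(u,\circ)$. To {\bf
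compare} two threads, read their images in parallel, and stop as soon as they
differ or contain $\circ$. The threads {\bf clash} if the first components
differ at that point.

\begin{lemma}\label{clash-lemma}
Finitely many threads fit a common type iff no two of them clash.
\end{lemma}
\begin{proof}
If they fit $\sigma$ they fit $\Max(\sigma)$, so it suffices to consider types
all of whose constructors are maximal. A thread fits such a type iff its images,
up to the first one containing $\circ$, spell a path of that type. Each thread
thus prescribes labels along one branch. Two prescriptions conflict exactly if
the threads clash. Without a conflict they define a finite partial tree, which
can be completed to a type.
\end{proof}

\begin{defi}
Let $S$ be a finite set of types, and $S'$ its set of non-parameter types. For
$K$ below the top constructors of all types in $S'$, let
$S_{K,l}=\{\sigma_i\mid H(\bar\sigma)\in S',\ \iota_{K,H}(i)=l\}$. We say that
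$S$ {\bf entails} $\rho$, written $S\models\rho$, if $\rho\in S$ or the
following holds: $S'\neq\emptyset$, $\rho=K'(\bar\rho)$, and every such $K$
satisfies $K\leq K'$ and $S_{K,\iota_{K,K'}(j)}\models\rho_j$ for all $j$.
\end{defi}

Entailment is decided by recursion on $\rho$, and extensions do not affect it.
By induction, $\sigma\leq\rho$ implies $\{\sigma\}\models\rho$. A {\bf set
typing} $\Gamma$ maps variables to finite non-empty sets of types. We define
$\Gamma\vdash t\has\sigma$ as before, with $\Gamma(x)\models\sigma$ as the
premise of Rule {\em (Var)}. We write $v\has S$ if $v$ has every type in $S$.

\begin{lemma}\label{entail-lemma}
If $\Gamma\vdash t\has\sigma$, and $x\nu\has\Gamma(x)\Psi$ for all
$x\in\vars(t)$, then $t\nu\has\sigma\Psi$.
\end{lemma}
\begin{proof}
We use induction on $t$; only the case of a variable needs an argument. By
Lemma~\ref{thread-lemma}, it suffices to show that if $S\models\rho$ and a
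thread $e$ fits all types in $S\Psi$, then $e$ fits $\rho\Psi$. This is trivial
if $\rho\in S$. Otherwise $e$ begins with a constructor $K$ below the top
constructors of $S'$, so $K\leq K'$. If $e=Kl\,e'$ with $l=\iota_{K,K'}(j)$,
then $e'$ fits all types in $S_{K,l}\Psi$, and hence $\rho_j\Psi$ by induction
on $\rho$.
\end{proof}

\subsection{Decomposing a Term}

The following procedure adapts the type inequality algorithm
of~\cite{FP97,SFD00}. It keeps one type for each occurrence of a variable, and
so it does not need linearity.

\begin{defi}
The {\bf decomposition} of $\bar t$ at $\bar\tau$ starts from the pairs
$t_i:\tau_i$. The parameters introduced below are new and are called {\bf
flexible}. While there is a pair $f(t_1,\dots,t_n):\sigma$, where $f$ has type
$\delta_1\dots\delta_n\to K(\bar u)$, do the following.
\begin{enumerate}
\item If $\sigma$ is a flexible parameter, replace it everywhere with
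$K^\top(\bar a)$, for new flexible parameters $\bar a$.
\item Fail unless now $\sigma=K'(\bar\sigma)$ with $K\leq K'$. Replace the pair
with the pairs $t_i:\delta_i[\bar u/\bar\rho]$, where
$\rho_{\iota_{K,K'}(j)}=\sigma_j$ and the other components of $\bar\rho$ are new
flexible parameters.
\end{enumerate}
The result is the set typing that maps each variable to the types paired with
it.
\end{defi}

Each round removes one occurrence of a function symbol. If common subexpressions
are shared, the result is therefore computed in polynomial time, and its types
have polynomial depth.

\begin{lemma}\label{decomp-lemma}
If $\bar t$ is typable at $\bar\tau$, the decomposition succeeds, with result
$\Gamma$, say. In every extension, $\bar t\nu\has\bar\tau\Psi$ holds iff $\Psi$
can be changed on the flexible parameters so that $x\nu\has\Gamma(x)\Psi$ for
all $x\in\vars(\bar t)$.
\end{lemma}
\begin{proof}
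Fix $\nu$ and $\Psi$. Call a set of pairs solvable if $\Psi$ can be changed on
the flexible parameters so that $t\nu\has\sigma\Psi$ for each pair $t:\sigma$.
Step~2 preserves and reflects solvability by Rule {\em (Func)}, and it fails
only on unsolvable sets. Step~1 clearly reflects solvability. To see that it
preserves it, replace the value $\sigma\Psi$ of the parameter $\sigma$ with
$\Max(\sigma\Psi)$. By monotonicity all pairs remain satisfied, and the new
value has top constructor $K^\top$. This proves the equivalence. If
$U\vdash\bar t\has\bar\tau$, the initial set is solvable for $\nu=\hat U$ and
the identity $\Psi$, so there is no failure.
\end{proof}

\begin{defi}
Let $L$ be a set of parameters disjoint from $\pars(\bar\tau)$. The pair
$(\Gamma,L)$ {\bf covers} $\bar t$ at $\bar\tau$ if, whenever
$\bar t\nu\has\bar\tau\Psi$, one can change $\Psi$ on $L$ so that
$x\nu\has\Gamma(x)\Psi$ for all $x\in\vars(\bar t)$.
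\end{defi}

By Lemma~\ref{decomp-lemma}, decomposition computes a cover of any typable
vector, with $L$ the set of flexible parameters.

For a \emph{linear} vector $\bar t$ typable at $\bar\tau$, there is a {\bf
principal} variable typing $U$~\cite[Sec.~4]{SFD00}. We need two of its
properties. First, $U\vdash\bar t\has\bar\tau$. Second, if
$U'\vdash\bar t\has\bar\tau$, there is a type substitution $\Xi$ that fixes
$\pars(\bar\tau)$ and satisfies $U'(x)\leq U(x)\Xi$ on $\vars(\bar t)$. (The
definition of a principal solution in~\cite{SFD00} gives
$\bar\tau\leq\bar\tau\Xi$, which forces $\Xi$ to fix $\pars(\bar\tau)$.) The
parameters that occur in these types $U(x)$ but not in $\bar\tau$ are called
{\bf local}. They can be renamed at will.

\begin{coro}\label{principal-coro}
A principal variable typing, with its local parameters, is a cover in every
extension.
\end{coro}
\begin{proof}
Since $\bar t$ is linear, decomposition gives each variable a single type
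$U'(x)$. Lemma~\ref{decomp-lemma}, applied to $\hat{U'}$, shows
$U'\vdash\bar t\has\bar\tau$. Take $\Xi$ as above. If
$\bar t\nu\has\bar\tau\Psi$, the same lemma gives $\Psi'$, equal to $\Psi$ on
$\pars(\bar\tau)$, with $x\nu\has U'(x)\Psi'\leq U(x)\Xi\Psi'$. Change $\Psi$ to
$\Xi\Psi'$ on the local parameters.
\end{proof}

\subsection{Exact Typings}

If bindings may flow in both directions, a variable must have the very type of
its position.

\begin{defi}
A term $t$ is {\bf exact at} $\sigma$, written $U\vdash t\exact\sigma$, if
\begin{enumerate}
\item $t$ is a variable and $U(t)=\sigma$; or
\item $t$ is ground and $t\has\sigma$; or
\item $t=f(t_1,\dots,t_n)$ and Rule {\em (Func)} applies with no forgotten
position and with $\exact$ in its premises.
\end{enumerate}
\end{defi}

Exactness implies $U\vdash t\has\sigma$ and is preserved by type substitutions.
If the order on constructors is trivial, the two judgements coincide. The next
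lemma extends the argument of~\cite{HT92} for that case.

\begin{lemma}\label{exact-lemma}
\begin{enumerate}
\item If $U\vdash t\exact\sigma$, then $t$ and $\sigma$ determine $U$ on
$\vars(t)$.
\item If $U\vdash t\exact\sigma$, and $U\vdash z\mu\exact U(z)$ for all $z$,
then $U\vdash t\mu\exact\sigma$.
\item Let $\mu$ be an MGU of $\bar r$ and $\bar r'$ computed by the
Martelli--Montanari algorithm~\cite{MM82}. If $U\vdash\bar r\exact\bar\rho$ and
$U\vdash\bar r'\exact\bar\rho$, then $U\vdash z\mu\exact U(z)$ for all $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
When no position is forgotten, $f$ and $\sigma$ determine the argument types in
Rule {\em (Func)}. Parts 1 and 2 follow by induction on $t$.

For Part 3, we show that throughout the algorithm, the two sides of each
equation are exact at a common type. For an equation $z=t$ this type is $U(z)$,
so eliminating $z$ preserves the invariant by Part~2. Consider an equation
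$f(\bar s)=f(\bar t)$. If both sides are ground, they are identical, and so are
their arguments. Otherwise one side is exact by the third clause, so no position
is forgotten. Then $\bar s$ and $\bar t$ are exact at the same argument types.
The claim is the invariant for the solved form.
\end{proof}

\section{Safely Typed Programs}\label{safe-sec}

\subsection{Modes and Strategies}

Each argument position of a predicate is declared {\bf input}, {\bf output} or
{\bf neutral}. In $p(\bar s,\bar t,\bar r)$, the three vectors fill these three
kinds of positions. We omit $\bar r$ if there are no neutral positions.

\begin{defi}\label{moded-def}
A resolution step with selected atom $p(\bar s,\bar t,\bar r)$ and clause head
$p(\bar w,\bar v,\bar r')$ is {\bf moded} if there are substitutions
$\theta_1,\theta_2$ with $\dom(\theta_1)\subseteq\vars(\bar w)$ and
$\dom(\theta_2)\subseteq\vars(\bar t)$ such that
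\[
\bar w\theta_1=\bar s,\qquad
\vars(\bar t)\cap\vars(\bar v\theta_1)=\emptyset,\qquad
\bar t\theta_2=\bar v\theta_1.
\]
A derivation is moded if all its steps are.
\end{defi}

Up to renaming, the MGU of such a step is $\theta_1\theta_2\mu$, where $\mu$ is
an MGU of $\bar r\theta_1\theta_2$ and $\bar r'\theta_1\theta_2$. Without
neutral positions, this is the moded unification of~\cite{SFD00}, with the
minimal matchers used there. With only neutral positions, \emph{every} step is
moded.

We write a clause as
\[
C\;=\;p_0(\bar t_0,\bar s_{n+1},\bar r_0)\leftarrow A_1,\dots,A_n,
\qquad A_i=p_i(\bar s_i,\bar t_i,\bar r_i),
\]
and denote the declared types of $\bar s_i,\bar t_i,\bar r_i$ by
$\bar\sigma_i,\bar\tau_i,\bar\rho_i$. The $\bar t_i$ are the {\bf producers} and
the $\bar s_i$ the {\bf consumers}. A variable occurring in no producer is {\bf
free}. For $i\geq1$, a variable {\bf precedes} $\bar t_i$ if it occurs in
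$\bar t_0,\bar r_0,A_1,\dots,A_{i-1},\bar s_i$ or $\bar r_i$. No variable
precedes $\bar t_0$. A query $Q$ is treated as the clause
$\mathtt{Go}\leftarrow Q$, and a program has a property if all its clauses do.

\begin{defi}
The clause $C$ is {\bf properly moded} if
\begin{enumerate}
\item no variable of a producer occurs in another producer or in a neutral
argument, and
\item $\vars(\bar s_i)\cap\vars(\bar t_j)=\emptyset$ for
$1\leq i\leq j\leq n$.
\end{enumerate}
\end{defi}

A variable may occur any number of times within one producer. If we forbid this,
and forbid neutral positions, we obtain the nicely moded clauses with
input-linear heads.

The type condition can be read as a game. An opponent supplies correctly typed
values for the producers, from left to right. We must respond with types under
which the consumers are correctly typed.

\begin{defi}
A {\bf play} $\pi$ of $C$ consists of a substitution $\Theta_i$ for the
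parameters of the declared type of each $p_i$, and of an assignment to
$\vars(C)$, also written $\pi$, that maps each free variable $z$ to a
placeholder $c_{U_\pi(z)}$. With $\Theta_{n+1}=\Theta_0$, we require for all $i$
that
\[
\bar s_i\pi\has\bar\sigma_i\Theta_i,\qquad
\bar t_i\pi\has\bar\tau_i\Theta_i,\qquad
U_\pi\vdash\bar r_i\exact\bar\rho_i\Theta_i,
\]
and for $i\geq1$ that $\bar t_i$ is typable at $\bar\tau_i\Theta_i$. We write
$\pi\approx_i\pi'$ if two plays agree on $\Theta_0,\dots,\Theta_i$ and on the
variables preceding $\bar t_i$.
\end{defi}

\begin{defi}\label{safe-def}
A {\bf strategy} for $C$ is a set $\Pi$ of plays with two properties.
\begin{description}
\item[\rm (S1)] For each $\Theta$ and each assignment $\alpha$ to
$\vars(\bar t_0)$ with $\bar t_0\alpha\has\bar\tau_0\Theta$, some play in $\Pi$
extends $\alpha$ and has $\Theta_0=\Theta$.
\item[\rm (S2)] For each $\pi\in\Pi$, each $i\geq1$, and each assignment
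$\alpha$ to $\vars(\bar t_i)$ with $\bar t_i\alpha\has\bar\tau_i\Theta^\pi_i$,
some $\pi'\in\Pi$ extends $\alpha$ and satisfies $\pi'\approx_i\pi$.
\end{description}
A clause is {\bf safely typed} if it is properly moded and has a strategy.
\end{defi}

For a query, (S1) just says that $\Pi$ is non-empty.

\begin{lemma}\label{welltyped-lemma}
A safely typed query is well-typed.
\end{lemma}
\begin{proof}
Start with any play of the strategy. For $i=1,\dots,n$ in turn, choose $U_i$
with $U_i\vdash\bar t_i\has\bar\tau_i\Theta_i$ in the current play, and apply
(S2) to $\hat U_i$. The earlier choices are kept. The final play maps all
variables to placeholders, and Prop.~\ref{value-prop} applies.
\end{proof}

\subsection{A Syntactic Criterion}

A strategy can be obtained from a single annotation of the clause. The sets
$L_i$ below behave like the abstract types obtained by opening an existential
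type~\cite{MP88}.

\begin{propo}\label{criterion-prop}
Let $C$ be properly moded. Suppose given type substitutions
$\Theta_1,\dots,\Theta_n$, parameter sets $L_0,\dots,L_n$, and a set typing
$\Gamma$ that gives each free variable $z$ a single type $U(z)$. Let $\Theta_0$
and $\Theta_{n+1}$ be the identity. Then $C$ is safely typed if for all $i$:
\begin{enumerate}
\item $\Gamma\vdash\bar s_i\has\bar\sigma_i\Theta_i$ and
$U\vdash\bar r_i\exact\bar\rho_i\Theta_i$;
\item $\bar t_i$ is typable at $\bar\tau_i\Theta_i$, and $(\Gamma,L_i)$ covers
it at this type;
\item no parameter of $L_i$ occurs in the declared type of $p_j$ instantiated by
$\Theta_j$, for $j\leq i$, or in $\Gamma(x)$, for $x$ preceding $\bar t_i$.
\end{enumerate}
\end{propo}
\begin{proof}
Call a pair $(\Psi,\nu)$ good up to $i$ if for all $j\leq i$ we have
$\bar t_j\nu\has\bar\tau_j\Theta_j\Psi$, and $x\nu\has\Gamma(x)\Psi$ for all
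$x\in\vars(\bar t_j)$. A pair that is good up to $n$ defines a play: take the
substitutions $\Theta_i\Psi$, use $\nu$ on the producers, and map each free $z$
to $c_{U(z)\Psi}$. The consumers are correctly typed by
Lemma~\ref{entail-lemma}. Let $\Pi$ be the set of these plays.

Suppose $(\Psi,\nu)$ is good up to $i-1$ and
$\bar t_i\alpha\has\bar\tau_i\Theta_i\Psi$. Overwrite $\nu$ with $\alpha$, and
change $\Psi$ on $L_i$ as the cover allows. By Condition~3, this affects neither
$\Theta_j\Psi$ for $j\leq i$, nor $\Gamma(x)\Psi$ for $x$ preceding $\bar t_i$.
The new pair is thus good up to $i$. Since each producer is typable, a suitable
$\alpha$ also exists at each later stage, so we can continue up to $n$. For
$i=0$ this proves (S1), and for $i\geq1$ it proves (S2).
\end{proof}

If the covers are computed by decomposition, the conclusion holds in every
extension.

\begin{example}
Give $\mathtt{Lookup}$ the type $\mathtt{(u,List(Pair(u,w)),w)}$. For the clause
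of Ex.~\ref{lookup-ex}, decomposition yields $\Gamma(\mathtt{k})=\{\mathtt{u}\}$
and $\Gamma(\mathtt{v})=\{\mathtt{w}\}$, so it is safely typed.

Next, let $\mathtt{C}$ and $\mathtt{D}$ lie below each of $\mathtt{A,B,E}$,
which lie below $\mathtt{Top}$, with no further relations. Let $\mathtt{P}$ and
$\mathtt{R}$ have input types $(\mathtt{A,B})$ and $\mathtt{E}$. In
$\mathtt{P(x,x)\leftarrow R(x)}$, the variable can be given type $\mathtt{C}$ or
$\mathtt{D}$, and neither typing is principal. The clause is safely typed, since
$\{\mathtt{A,B}\}\models\mathtt{E}$.

Finally, declare all positions of $\mathtt{Append}$ neutral. Its usual clauses
are safely typed, and it may be run in any direction. If $\mathtt{Sum}$ has an
input of type $\mathtt{List(Real)}$ and an output of type $\mathtt{Real}$, then
$\mathtt{Append(x,y,[1,2]),\ Sum(x,s)}$ is safely typed, with $\mathtt{x}$ and
$\mathtt{y}$ of type $\mathtt{List(Int)}$.
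\end{example}

We now compare our condition with that of~\cite{SFD00}. A clause is {\bf nicely
typed} if it has no neutral positions, is properly moded with linear producers,
and is well-typed under a variable typing that is principal for each $\bar t_i$
at the instance of $\bar\tau_i$ used. We understand the local parameters to be
fresh, in the sense of Condition~3 of Prop.~\ref{criterion-prop}. Freshness is
not spelt out in the definition in~\cite{SFD00}, but the theorem there needs
such a proviso.

\begin{example}
Let $\mathtt{List}/1\leq\mathtt{Anylist}/0$, let $\mathtt{P}$ have an output of
type $\mathtt{Anylist}$, and let $\mathtt{Same}$ have inputs of type
$\mathtt{(u,u)}$. For the query $\mathtt{P([x]),\ P([y]),\ Same(x,y)}$, the
typing $\{\mathtt{x:u,\ y:u}\}$ is principal for each output separately. The
facts $\mathtt{P([1])}$ and $\mathtt{P([True])}$ lead to
$\mathtt{Same(1,True)}$, which is ill-typed if integers and Booleans have no
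common supertype.
\end{example}

\begin{propo}\label{nice-prop}
A nicely typed clause is safely typed in every extension. Conversely, a safely
typed clause is nicely typed if it has no neutral positions, its producers are
linear, and $\bar t_0$ is typable at $\bar\tau_0$.
\end{propo}
\begin{proof}
The first claim follows from Cor.~\ref{principal-coro} and
Prop.~\ref{criterion-prop}. For the second, apply (S1) to the identity and to
$\hat U_0$, where $U_0$ is principal for $\bar t_0$ at $\bar\tau_0$. Continue as
in Lemma~\ref{welltyped-lemma}, choosing each $U_i$ principal. At every stage,
rename the local parameters apart from all parameters of the current play and of
the head's declared type. The final play gives the required typing.
\end{proof}

\subsection{Subject Reduction}

\begin{theorem}[Subject reduction]\label{main-thm}
Let $Q'$ be obtained by a moded step from a safely typed query $Q$ and a safely
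typed clause $C$. Then $Q'$ is safely typed, and hence well-typed.
\end{theorem}
\begin{proof}
Let $Q=A_1,\dots,A_m$, let $A_k=p(\bar s,\bar t,\bar r)$ be selected, and let
$C=p(\bar w,\bar v,\bar r')\leftarrow\mathbf B$. Let
$(\bar\sigma,\bar\tau,\bar\rho)$ be the declared type of $p$. Take
$\theta_1,\theta_2$ as in Def.~\ref{moded-def}, and strategies $\Pi_Q,\Pi_C$. We
first postpone the unification of the neutral arguments and consider
\[
Q''=(A_1,\dots,A_{k-1},\ \mathtt{E}(\bar r,\bar r'),\ \mathbf B,\
A_{k+1},\dots,A_m)\theta_1\theta_2,
\]
where $\mathtt{E}$ is an auxiliary predicate of type $(\bar\rho,\bar\rho)$ with
only neutral positions.

\smallskip\noindent\emph{Modes.}
Since $Q$ and $C$ are properly moded, $\theta_1\theta_2$ changes no neutral
argument, no output of $Q''$, and none of $A_1,\dots,A_{k-1}$. The inputs of
$\mathbf B$ receive variables of $\bar s$, which are free or produced before
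$A_k$. The inputs of $A_{k+1},\dots,A_m$ receive variables of $\bar v\theta_1$,
which are free, produced before $A_k$, or produced in $\mathbf B$. So $Q''$ is
properly moded, and its free variables are free in $Q$ or in $C$.

\smallskip\noindent\emph{Composing plays.}
Call $\pi\in\Pi_Q$ and $\kappa\in\Pi_C$ \emph{linked} if
$\Theta^\kappa_0=\Theta^\pi_k$ and $\bar w\kappa=\bar s\pi$. Call them
\emph{matched} if also $\bar t\pi=\bar v\kappa$. Let $\lambda$ be the union of
their assignments. For linked plays,
$\bar w\theta_1\lambda=\bar s\lambda=\bar w\lambda$, and so
$\theta_1\lambda=\lambda$. For matched plays we also have
$\bar t\theta_2\lambda=\bar v\theta_1\lambda=\bar v\lambda=\bar t\lambda$, and
so $\theta_2\lambda=\lambda$. Each argument of $Q''$ then has under $\lambda$
the value that the corresponding argument of $Q$ or $C$ had. A matched pair
therefore gives a play of $Q''$, in which $\mathtt{E}$ receives $\Theta^\pi_k$.
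Let $\Pi$ be the set of these plays. We make two observations.
\begin{enumerate}
\item[(a)] Each $\pi\in\Pi_Q$ is linked with some $\kappa$. Indeed,
$\bar w\theta_1\pi=\bar s\pi\has\bar\sigma\Theta^\pi_k$, so (S1) applies to the
assignment $x\mapsto x\theta_1\pi$.
\item[(b)] If $\pi$ and $\kappa$ are linked, then some $\pi'\approx_k\pi$ is
matched with $\kappa$. Indeed,
$\bar t\theta_2\lambda=\bar v\kappa\has\bar\tau\Theta^\pi_k$, so (S2) applies to
the assignment $x\mapsto x\theta_2\lambda$. The resulting play keeps $\Theta_k$
and the value of $\bar s$.
\end{enumerate}
In particular, $\Pi$ is non-empty. To verify (S2), take a matched pair
$(\pi,\kappa)$ and a correctly typed assignment $\alpha$ for the output of an
atom of $Q''$. For $\mathtt{E}$ there is nothing to show. There are three other
cases.
\begin{itemize}
\item The atom is $A_i$ with $i<k$. Take $\pi'\approx_i\pi$ extending $\alpha$,
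then apply (a) and (b). This does not alter $\pi'$ on $A_1,\dots,A_{k-1}$.
\item The atom comes from the $j$th atom of $\mathbf B$. Take
$\kappa'\approx_j\kappa$ extending $\alpha$. It is still linked with $\pi$, so
(b) gives a matched $\pi'\approx_k\pi$. A variable preceding the output in $Q''$
precedes it in $C$, or precedes $\bar t$ in $Q$. Its value is therefore
unchanged.
\item The atom comes from $A_i$ with $i>k$. Take $\pi'\approx_i\pi$ extending
$\alpha$. It agrees with $\pi$ on $A_k$, so it is matched with $\kappa$. A
variable preceding the output in $Q''$ belongs to $C$, or precedes that output
in $Q$. Its value is again unchanged.
\end{itemize}
In each case the type substitutions up to the atom in question are unchanged as
well. So $\Pi$ is a strategy for $Q''$.

\smallskip\noindent\emph{Unifying the neutral arguments.}
Let $\mu$ be an MGU of $\bar r$ and $\bar r'$ as in Lemma~\ref{exact-lemma}. Up
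to renaming, $Q'$ is $Q''\mu$ without the atom for $\mathtt{E}$. Only free
variables occur in $\mu$, so the outputs are unchanged and $Q'$ is properly
moded. For each $\lambda\in\Pi$ and each free $z$, Lemma~\ref{exact-lemma}(3)
gives $U_\lambda\vdash z\mu\exact U_\lambda(z)$. Hence the neutral arguments
remain exact by Lemma~\ref{exact-lemma}(2), and the inputs keep their types by
Prop.~\ref{value-prop}. Thus $\lambda$ restricts to a play of $Q'$. Finally, two
plays that agree on a free variable $z$ agree on $\vars(z\mu)$, by
Lemma~\ref{exact-lemma}(1). So the agreement required in (S2) carries over from
$Q''$ to $Q'$, and the restricted plays form a strategy. By
Lemma~\ref{welltyped-lemma}, $Q'$ is well-typed.
\end{proof}

\begin{coro}\label{derivation-coro}
All queries in a moded derivation of a safely typed program and a safely typed
query are well-typed.
\end{coro}

Since the remaining outputs are never instantiated, linear producers stay
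linear. Theorem~\ref{main-thm} and Prop.~\ref{nice-prop} therefore give back the
main theorem of~\cite{SFD00}. If instead the order on constructors is trivial
and all positions are neutral, then every well-typed clause is safely typed by
Prop.~\ref{criterion-prop}, and every derivation is moded. This gives the result
of~\cite{HT92,MO84}.

An argument in the style of~\cite{AE93} yields a purely static condition for
Prolog's selection rule, with arbitrary repetitions in the heads.

\begin{coro}
Let $P$ and $Q$ be safely typed. Suppose that no consumer contains a free
variable, and that the output of each body atom and query atom is a vector of
distinct variables. Then all queries in all LD-derivations are well-typed.
\end{coro}
\begin{proof}
By the proof of Thm.~\ref{main-thm}, both assumptions pass to moded resolvents.
The leftmost atom has a ground input, so a head that unifies with it matches
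that input. Its output matches any vector. Hence every step is moded.
\end{proof}

In general, the restriction on input and output positions cannot be lifted.

\begin{example}
Let $\mathtt{Gen}$ have an output of type $\mathtt{Int}$, $\mathtt{Num}$ an
output of type $\mathtt{Real}$, and $\mathtt{Pos}$ an input of type
$\mathtt{Real}$. The clauses $\mathtt{Pos(1.5)}$ and
$\mathtt{Num(x)\leftarrow Gen(x)}$ are nicely typed, as are the query
$\mathtt{Gen(y),\ Pos(y)}$ and the query $\mathtt{Num(1.5)}$. Each query has the
ill-typed resolvent $\mathtt{Gen(1.5)}$. In the first step only the input
matching fails, and in the second only the output matching.
\end{example}

For answers, however, no assumption on the execution is needed. The argument is
the usual one for directional types.

\begin{propo}
Let $P$ and $Q$ be safely typed, without neutral positions or free variables.
Every ground instance of $Q$ that is a logical consequence of $P$ is well-typed.
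\end{propo}
\begin{proof}
We show by induction on ground proof trees that if $p(\bar s,\bar t)$ is
provable and $\bar s\has\bar\sigma\Theta$, then $\bar t\has\bar\tau\Theta$. Let
$C\gamma$ be the clause instance at the root. By (S1), some play has
$\Theta_0=\Theta$ and agrees with $\gamma$ on $\bar t_0$. If a play agrees with
$\gamma$ on $\bar t_0,\dots,\bar t_{i-1}$, then
$\bar s_i\gamma\has\bar\sigma_i\Theta_i$. By induction
$\bar t_i\gamma\has\bar\tau_i\Theta_i$, and (S2) extends the agreement to
$\bar t_i$. In the end the play coincides with $\gamma$, which proves the claim.
The same construction, applied to $Q$, proves the proposition.
\end{proof}

\section{Necessity of the Conditions}\label{necessity-sec}

A compiler that checks a clause knows the other predicates only through their
declarations. The following is thus the least that one can ask of a clause.

\begin{defi}
A clause $C$ is {\bf robust} if in every extension, for each nicely typed
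program $P$ and nicely typed query $Q$, all queries in moded derivations of
$P\cup\{C\}$ and $Q$ are well-typed.
\end{defi}

We call a clause {\bf plain} if it is well-typed, has no free variables, and its
predicates are monomorphic without neutral positions. It need not be properly
moded.

\subsection{Tests}

For a plain clause $C$, consider the following condition.
\begin{description}
\item[\rm (T)] Every assignment under which all producers have their declared
types gives all consumers their declared types.
\end{description}

\begin{lemma}\label{T-lemma}
A properly moded plain clause is safely typed iff it satisfies {\rm (T)}.
\end{lemma}
\begin{proof}
Given a strategy and an assignment that types the producers, (S1) and (S2) yield
a play that coincides with this assignment. Hence (T) holds. Conversely, under
(T) all such assignments are plays. They form a strategy, because the producers
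are typable and have no variables in common.
\end{proof}

Let $\Gamma$ be the decomposition of the concatenated producers of $C$, and
$\Delta$ that of the concatenated consumers, each at the declared types. All
their parameters are flexible. A family of thread sets $E_x$ {\bf passes}
$\Gamma$ if, for some $\Psi$, each thread in each $E_x$ fits all types in
$\Gamma(x)\Psi$; likewise for $\Delta$. By Lemma~\ref{clash-lemma}, this means
that no walk fails and no two suffixes reaching the same parameter clash.

\begin{defi}
A {\bf test} gives each variable of $C$ two threads as in
Lemma~\ref{realise-lemma}. Equivalently, the two threads contain no parameter,
begin with the same constructor, and if they begin with the same letter $Kj$,
their tails do not clash. A test {\bf refutes} $C$ if it passes $\Gamma$ but not
$\Delta$.
\end{defi}

\begin{lemma}\label{test-lemma}
For a plain clause, the following are equivalent.
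\begin{enumerate}
\item {\rm (T)} fails in some extension.
\item In some extension there is a refuting test in which all threads but two
have a single letter.
\item {\rm (T)} fails in some extension for an assignment of ground terms.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu$ violate (T). By Lemmas~\ref{decomp-lemma} and~\ref{thread-lemma}, the
sets $\Thr(x\nu)$ pass $\Gamma$ but not $\Delta$. The latter is due to one
failing walk or one clash, and so to at most two threads. Keep these, and fill
the remaining places of the test with the one-letter thread of the respective
$\Thr(x\nu)$. Replace the parameters in these threads with distinct new nullary
constructors, comparable only with themselves. This affects neither walks nor
clashes, so 1 implies 2. Lemmas~\ref{realise-lemma} and~\ref{decomp-lemma} turn
a refuting test into a ground assignment violating (T), so 2 implies 3. Clearly
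3 implies 1.
\end{proof}

\subsection{The Converse Theorem}

\begin{theorem}\label{converse-thm}
A plain clause is robust if and only if its body can be ordered so that it is
safely typed in every extension.
\end{theorem}
\begin{proof}
Reordering a body only permutes the atoms in the queries of a derivation. So
sufficiency follows from Prop.~\ref{nice-prop} and Cor.~\ref{derivation-coro}.

For necessity, we add the constructors $\mathtt{Small}/0\leq\mathtt{Big}/0$,
$\mathtt{Pack}/1\leq\mathtt{Any}/0$ and $\mathtt{Box}/1$, with no further
relations. We add a constant $\mathtt{b}$ of type $\mathtt{Big}$, a function
symbol $\langle\cdot\rangle:u\to\mathtt{Pack}(u)$, and for each constructor $K$,
\[
\mathtt{Nil}_K:{}\to K(\bar u),\qquad
\mathtt{F}_K:\mathtt{Big}\to K(\bar u),\qquad
\mathtt{G}_K:\mathtt{Any}\to K(\bar u).
\]
Let $C$ be well-typed under $U$. After instantiation we may assume that $U$ has
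only ground types. When one of the last three symbols is used in a term
replacing a variable $x$, its index is the top constructor of $U(x)$, and we
omit it. If its argument is correctly typed, such a term has type $U(x)$, so the
replacement preserves the types of all arguments of $C$. Let $\gamma$ map every
variable of $C$ to $\mathtt{Nil}$.

To \emph{call} $C$ with an instance $\bar t$ of $\bar t_0$ means to resolve $C$
with the query $p_0(\bar t,\bar z),\ \mathtt{Use}(\bar z)$. Here $\mathtt{Use}$
is a new predicate with input type $\bar\sigma_{n+1}$. To \emph{answer} $A_i$
with an instance $\bar t$ of its current output means to resolve it with the
clause $p_i(\bar y,\bar t)$. The vectors $\bar y,\bar z$ consist of distinct new
variables. These steps are moded. Three cases have to be excluded.

\smallskip\noindent\emph{Case 1: two producers share a variable $x$.}
Let $\bar t_i$ be the first producer containing $x$, and $\bar t_j$ another one.
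Let $\gamma_1$ and $\gamma_2$ be like $\gamma$, except that
$x\gamma_1=\mathtt{F}(z)$ and $x\gamma_2=\mathtt{F}(\mathtt{b})$. Let
$\mathtt{N}$ be a new predicate with an input of type $\mathtt{Small}$. If
$i=0$, call $C$ with $\bar t_0\gamma_1$, adding $\mathtt{N}(z)$ to the query. If
$i>0$, call $C$ with $\bar t_0\gamma$ and answer $A_i$ with $\bar t_i\gamma_1$,
giving the answering clause the body $\mathtt{N}(z)$. Then answer $A_j$ with
$\bar t_j\gamma_2$. The query and the added clauses are nicely typed, with $z$
of type $\mathtt{Small}$. The last step binds $z$ and produces the ill-typed
atom $\mathtt{N}(\mathtt{b})$.

\smallskip\noindent\emph{Case 2: the producers share no variable, but no order
of the body is properly moded.}
Then there are distinct body atoms $A_{i_1},\dots,A_{i_m}$, $m\geq1$, and
variables $x_l\in\vars(\bar t_{i_l})\cap\vars(\bar s_{i_{l+1}})$, with $l$ taken
modulo $m$. Call $C$ with $\bar t_0\gamma$. Let $\gamma_l$ be like $\gamma$,
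except that $x_l\gamma_l=\mathtt{G}(\langle z_l\rangle)$. Resolve each $A_{i_l}$
with
\[
p_{i_l}(\bar y,\ \bar t_{i_l}\gamma_l)\leftarrow
\mathtt{S}_l(\bar y,\ \langle z_l\rangle),
\]
where the new predicate $\mathtt{S}_l$ has input type $\bar\sigma_{i_l}$ and
output type $\mathtt{Any}$. This clause is nicely typed, the type of $z_l$ being
a local parameter. After these $m$ steps, the input of $\mathtt{S}_l$ is an
instance of $\bar s_{i_l}$ with $\mathtt{G}(\langle z_{l-1}\rangle)$ in place of
$x_{l-1}$.

Obtain $\bar w_l$ from $\bar s_{i_l}$ by replacing one occurrence of $x_{l-1}$
with $\mathtt{G}(\langle y\rangle)$, and all other variable occurrences with
distinct new variables. It is linear and typable at $\bar\sigma_{i_l}$. Resolve
each $\mathtt{S}_l$ with
\[
\mathtt{S}_l(\bar w_l,\ \langle y_l\rangle)\leftarrow\mathtt{R}(y,y_l),
\]
where $\mathtt{R}$ has input type $u$ and output type $\mathtt{Box}(u)$. This
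clause is nicely typed too: if the principal typing of $\bar w_l$ gives $y$ the
type $\delta$, give $y_l$ the type $\mathtt{Box}(\delta)$. All steps are moded,
and the final query contains $\mathtt{R}(y_{l-1},y_l)$ for every $l$. A typing
$V$ of it would satisfy
\[
\Max(V(y_l))=\mathtt{Box}(\Max(V(y_{l-1})))\qquad\mbox{for all $l$ modulo $m$.}
\]
This is impossible for finite types.

\smallskip\noindent\emph{Case 3: after reordering, $C$ is properly moded, but it
is not safely typed in some extension.}
By Lemmas~\ref{T-lemma} and~\ref{test-lemma}, some ground assignment $\nu$ types
all producers but not the consumer $\bar s_j$, say. Call $C$ with $\bar t_0\nu$,
and answer $A_i$ with $\bar t_i\nu$ for $1\leq i<j$. The query and the facts
used are nicely typed. The resulting query contains an atom with the ground
input $\bar s_j\nu$, namely the instance of $A_j$ or, if $j=n+1$, of
$\mathtt{Use}(\bar z)$. It is ill-typed.
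\end{proof}

Robustness was defined for one clause at a time. By Thms.~\ref{converse-thm}
and~\ref{main-thm}, any number of robust plain clauses can also be used
together. There is a similar converse for neutral positions, that is, for
ordinary SLD-resolution.

\begin{propo}\label{neutral-prop}
Suppose that comparable constructors have equal arities. Let $C$ be a well-typed
clause over monomorphic predicates with only neutral positions. If $C$ is not
safely typed, then in some extension there are safely typed $P$ and $Q$, with
only neutral positions, such that a derivation of $P\cup\{C\}$ and $Q$ contains
an ill-typed query.
\end{propo}
\begin{proof}
Decomposing the arguments of $C$ creates no flexible parameter, so each variable
occurrence receives a ground type. If each variable received only one type, all
arguments would be exact, and $C$ would be safely typed. So some variable
receives types $\sigma$ and $\sigma'$ with $\sigma\not\leq\sigma'$.

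For an atom $A$ of $C$, obtain $A^\circ$ by renaming all variable occurrences
apart. Let $\mathbf H_A$ contain an atom $\mathtt{H}_\delta(y)$ for each
variable $y$ of $A^\circ$, where $\delta$ is the type of that occurrence and
$\mathtt{H}_\delta$ is a new predicate of type $\delta$. For the head $A$ take
the query $A^\circ,\mathbf H_A$, and for each body atom $A$ the clause
$A^\circ\leftarrow\mathbf H_A$. They lead to a query containing
$\mathtt{H}_\sigma(x)$ and $\mathtt{H}_{\sigma'}(x)$ for one variable $x$. Some
path of $\sigma$ does not fit $\sigma'$, so Lemma~\ref{realise-lemma} gives a
ground term $g$ that has type $\sigma$ but not $\sigma'$. Resolving with the
fact $\mathtt{H}_\sigma(g)$ yields an ill-typed query. All arguments in the
initial query and the added clauses are exact, so these are safely typed.
\end{proof}

\subsection{Complexity}

\begin{theorem}\label{conp-thm}
Given the declarations and a plain clause, deciding whether the clause is robust
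is coNP-complete. It is coNP-hard already for a fixed set of constructors and
clauses of the form $\mathtt{P}(x,\dots,x)\leftarrow\mathtt{R}(x)$.
\end{theorem}
\begin{proof}
\emph{Membership.}
Whether some order of the body is properly moded can be checked in polynomial
time, and so can whether a given test refutes the clause. By
Thm.~\ref{converse-thm} and Lemmas~\ref{T-lemma} and~\ref{test-lemma}, it
remains to shorten the two long threads $e_1,e_2$ of a refuting test to
polynomial length. Of the extension, we then need only the polynomially many
constructors and argument positions that occur in the test or its images.

Let $d\geq1$ bound the number of nodes on a branch of a type in $\Gamma$ or
$\Delta$; it is polynomial. To \emph{cut} a thread means to replace a suffix
$Kj\,e$ with $K$. This creates no failing walk and no clash. If a walk along
$\Delta$ fails, it does so within $d$ letters, and we cut both threads at their
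$d$th letter.

Otherwise we may assume that a suffix of $e_1$ and a suffix of $e_2$ reach the
same parameter of $\Delta$ and clash. (If both are suffixes of one thread, use
two copies of it.) Cut both threads at the clash. Number their letters so that
these suffixes occupy the positions $0,\dots,m$. Then $e_1$ and $e_2$ have equal
images at the positions $0,\dots,m-1$.

Walks, and comparisons with one-letter threads, depend only on positions up to
$d$. The other conditions for being a test that passes $\Gamma$ are comparisons
between suffixes of $e_1$ or $e_2$ that omit at most $d$ letters. There are at
most $N=(2d+2)^2$ of these. Each reads the positions $k$ and $k+r$ for
$k=k_0,k_0+1,\dots$, where $k_0\leq d$ and the shift $r$ satisfies
$0\leq r\leq2d$. Mark the value of $k$ at which each of them stops.

If $m>d+(N+1)(4d+1)$, there is an unmarked interval $[i-2d,\,i+2d]$ strictly
between $d$ and $m$. If a comparison with positive shift runs through this
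interval, let $s$ be its shift. Then the images at $k$ and $k+s$ are equal for
$i\leq k\leq i+2d$. If there is no such comparison, let $s=1$. Delete the
positions $i,\dots,i+s-1$ from both threads.

A comparison that stopped before the interval reads only positions below $i$,
and is unaffected. A comparison that runs through the interval reads the same
pairs of images as before, except that those for $k=i,\dots,i+s-1$ are left out.
This is clear for shift $0$. For a positive shift it holds because the deletion
leaves the images at all positions up to $i+2d$ unchanged. So all outcomes are
preserved, including the clash in $\Delta$, which has shift $0$. Repeating the
deletion, we reach $m=O(d^3)$.

\smallskip\noindent\emph{Hardness.}
We encode truth assignments as paths, an idea also used for subtype
entailment~\cite{HR97}. Take $\mathtt{Int}\leq\mathtt{Real}$, and constructors
$\mathtt{T}/2$ and $\mathtt{F}/2$ that lie below each of $\mathtt{D}/2$,
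$\mathtt{M}/1$ and $\mathtt{N}/1$, which lie below $\mathtt{Top}/0$. Let
$\iota_{\mathtt{T},\mathtt{D}}$ be the identity and
$\iota_{\mathtt{F},\mathtt{D}}$ the transposition, and let $\mathtt{M}$ and
$\mathtt{N}$ retain the first argument of $\mathtt{T}$ and $\mathtt{F}$. The
letter $\mathtt{T}1$ thus leads to the left argument of $\mathtt{D}$, and
$\mathtt{F}1$ to the right one.

Let $\varphi=c_1\wedge\dots\wedge c_q$, $q\geq1$, be a 3-CNF formula in $n$
variables. Let $\sigma_l$ be the decision tree of $c_l$ with $n$ levels. Its
nodes on level $i$ are labelled $\mathtt{D}$ if the $i$th variable occurs in
$c_l$, with ``true'' on the left, and $\mathtt{N}$ otherwise. A leaf is
$\mathtt{Real}$ if $c_l$ is satisfied there, and $\mathtt{Int}$ otherwise. This
type has size $O(n)$. Let $\sigma_0=\mathtt{M}^n(\mathtt{Real})$ and
$\rho=\mathtt{N}^n(\mathtt{Int})$. Give $\mathtt{P}$ the input types
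$\sigma_0,\dots,\sigma_q$ and $\mathtt{R}$ the input type $\rho$. The clause is
plain: $x$ can be given the type $\beta_n$, where $\beta_0=\mathtt{Int}$ and
$\beta_{i+1}=\mathtt{T}(\beta_i,\beta_i)$.

By Thm.~\ref{converse-thm} and Lemmas~\ref{T-lemma}, \ref{thread-lemma}
and~\ref{realise-lemma}, the clause is robust iff each thread that fits all
$\sigma_l$ fits $\rho$. As long as such a thread takes first arguments, its
first $n$ constructors lie below $\mathtt{M}$ and below $\mathtt{N}$ or
$\mathtt{D}$, so they are $\mathtt{T}$ or $\mathtt{F}$. If it ends or takes a
second argument on these levels, it fits $\rho$. Otherwise it spells a truth
assignment followed by $\mathtt{Int}$ or $\mathtt{Real}$. With $\mathtt{Int}$,
it fits $\rho$. With $\mathtt{Real}$ it does not, and such a word fits all
$\sigma_l$ iff the assignment satisfies $\varphi$. So the clause is robust iff
$\varphi$ is unsatisfiable.
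\end{proof}

\section{Discussion}\label{discussion-sec}

We can now assess the hypotheses of~\cite{SFD00} one by one. Linearity within an
argument vector is not needed for subject reduction, so equality tests in clause
heads are admissible. Their price is computational, as the hardness proof of
Thm.~\ref{conp-thm} shows with a single repeated variable.

The rest of nice-modedness says that a variable has only one producer and that
the dataflow is acyclic. For plain clauses, both requirements are necessary. A
cycle is harmful because of forgotten parameters, which allow a context to pass
a type around the cycle and enlarge it on the way.

Principal typings turn out to be the linear case of a more general condition. On
linear clauses they are equivalent to having a strategy (Prop.~\ref{nice-prop}),
and so on linear plain clauses they are necessary for robustness. On non-linear
clauses they may not exist, and sets of types take their place.

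Moded unification is needed only in input and output positions. Elsewhere it can
be traded for exact typing, and Prop.~\ref{neutral-prop} shows that, under its
assumptions, nothing less will do. We also note that without neutral positions,
the proof of Thm.~\ref{main-thm} uses only the first claim of
Prop.~\ref{value-prop}. The assumptions on arities and maxima, and transparency,
are then needed only for the syntactic criterion and the results of
Sec.~\ref{necessity-sec}.

Our results stop short of an exact and decidable criterion for \emph{all}
clauses. For polymorphic predicates, the opponent in Def.~\ref{safe-def} may
supply any value of the chosen instance type, whereas a polymorphic program can
only pass on data that it has received. The contexts built in
Thm.~\ref{converse-thm} are then unavailable, and we claim neither necessity nor
decidability. The same holds for input/output clauses with free variables. The
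converse also relies on contexts that may declare symbols of their own; for a
language fixed once and for all, weaker conditions can suffice. These cases
remain open.

\end{document}
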